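\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{main}{Main theorem}
\newtheorem*{cor}{Corollary}
\newtheorem{bigthm}{Theorem}
\renewcommand{\thebigthm}{\Alph{bigthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pk}{\mathbb{CP}^k}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\al}{\alpha}
\newcommand{\om}{\omega}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Card}{Card}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
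\DeclareMathOperator{\vol}{vol}

\title{Large entropy measures on $\Pk$ by counting preimages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dupont constructed invariant measures of large entropy for a holomorphic endomorphism of $\Pk$ of degree $d$, by pushing Gibbs measures through a coding tree. We give a short proof of his theorem. The convergence of the tree, the preservation of entropy, the location of the support, the bound on the Lyapunov exponents and the stochastic properties are all derived from one quadratic estimate on the preimages of a generic point. The proof applies to every Gibbs measure of entropy larger than $\log d^{k-1}$.
\end{abstract}

{\small\noindent\emph{Key Words}: coding tree, Gibbs measure, entropy, Lyapunov exponents, holomorphic dynamics.}

\section{Introduction}

Let $f$ be a holomorphic endomorphism of $\Pk$ of algebraic degree $d\geq 2$. A generic point $z$ has $d^{kn}$ preimages under $f^n$. When $z$ lies outside a proper algebraic set $\cE$, the uniform measures on these preimages converge:
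\begin{equation}\label{equi}
d^{-kn}\sum_{f^n(y)=z}\delta_y\ \longrightarrow\ \mu ,
\end{equation}
where $\mu$ is the unique measure of maximal entropy $\log d^k$ (see \cite{BD2}, \cite{DS}). We write $\cJ:=\supp\mu$.

Other invariant measures appear when the preimages receive unequal weights. Przytycki, Urba\'nski and Zdunik \cite{PUZ} developed this idea for $k=1$ by means of coding trees. Dupont carried it to higher dimensions, first for $\mu$ in \cite{D1}, then for a family of measures of entropy close to $\log d^k$ in \cite{D2}. The purpose of this article is to simplify the proof of the main theorem of \cite{D2}.

\medskip

We need some notation. Let $s$ be the shift on $\Sigma:=\cA^{\N}$, where $\cA:=\{1,\dots,d^k\}$. A function on $\cA^n$ is also regarded as a function of the first $n$ letters of $\al\in\Sigma$. Bijections $z_n:\cA^n\to f^{-n}(z)$ are called \emph{compatible} when $f\circ z_{n+1}=z_n\circ s$ for all $n$. A H\"older potential $\varphi:\Sigma\to\R$ has a pressure $P(\varphi)$ and a Gibbs measure $\nu_\varphi$, and we put $\nu_n:=(z_n)_*\nu_\varphi$.

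\begin{main}
There is a set $\cF\subset\Pk$ of zero volume such that every $z\notin\cF$ admits compatible bijections $z_n:\cA^n\to f^{-n}(z)$ for which the following holds. If $\varphi:\Sigma\to\R$ is H\"older and $h_{\nu_\varphi}(s)>\log d^{k-1}$, then:
\begin{enumerate}
\item[\bf(a)] The measures $\nu_n=\sum_{f^n(y)=z}\nu_n(y)\,\delta_y$ have a weak limit $\nu$, which is $f$-invariant and mixing.
\item[\bf(b)] $h_\nu(f)=h_{\nu_\varphi}(s)$.
\item[\bf(c)] Proper algebraic subsets of $\Pk$ have zero $\nu$-measure, and $\supp\nu\subset\cJ$.
\item[\bf(d)] Every Lyapunov exponent of $\nu$ is at least $\frac12(h_\nu(f)-\log d^{k-1})>0$.
\item[\bf(e)] H\"older observables have exponentially decaying correlations and satisfy the Almost Sure Invariance Principle (ASIP) with respect to $\nu$.
\end{enumerate}
\end{main}

In \cite{D2} these conclusions are obtained for $\theta<\theta_k:=\frac{2}{5(k-1)}$, with an exceptional set depending on $\theta$, under the assumption
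\[ \tau_\theta(\varphi):=P(\varphi)-|\varphi|_\infty-\log d^{k-\theta}>0 . \]
Since $h_{\nu_\varphi}(s)=P(\varphi)-\int\varphi\,d\nu_\varphi$, this assumption gives $h_{\nu_\varphi}(s)>\log d^{k-\theta}$, even if $|\varphi|_\infty$ is replaced by $\sup\varphi$. For $k\geq2$ we have $\theta_k<1$, so our hypothesis is satisfied. For $k=1$ it is satisfied by every H\"older potential, because Gibbs measures have positive entropy. The statement above therefore contains Dupont's theorem.

The potentials $\varphi(\al)=\log w_{\al_0}$ give the following special case.

\begin{cor}
Let $(w_i)_{i\in\cA}$ be a probability vector with positive entries such that $h:=-\sum w_i\log w_i>\log d^{k-1}$. Then $\sum_{a\in\cA^n}w_{a_0}\cdots w_{a_{n-1}}\,\delta_{z_n(a)}$ converges to a mixing invariant measure of entropy $h$ satisfying {\bf(c)}, {\bf(d)} and {\bf(e)}. Every value in $]\log d^{k-1},\log d^k]$ is the entropy of such a measure.
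\end{cor}

Measures of large entropy have also been obtained as equilibrium states of potentials defined on $\Pk$, by Urba\'nski--Zdunik \cite{UZ} and Bianchi--Dinh \cite{BiD}. Recently Bianchi and He \cite{BH} showed that ergodic measures of entropy larger than $\log d^{k-1}$ vanish on pluripolar sets; their proof uses the positivity of the exponents established in \cite{dT2}, \cite{D2}. None of these results is needed below.

\section{Structure of the proof of the main theorem}\label{structure}

Distances and norms refer to the Fubini--Study metric. The letters $C$ and $c$ stand for positive constants independent of $n$, whose values may vary. The geometric input is the following estimate, in which no measure on $\Sigma$ appears.

\begin{bigthm}\label{A}
There is a set $\cF\supset\cE$ of zero volume such that every $z\notin\cF$ admits compatible bijections $z_n:\cA^n\to f^{-n}(z)$ satisfying, for all $n\geq1$,
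\begin{equation}\label{energy}
\sum_{a\in\cA^{n+1}}\Big(\dist\big(z_n(a),z_{n+1}(a)\big)^2+\big\|(D_{z_n(a)}f^n)^{-1}\big\|^2\Big)\leq C\,n^2d^{(k-1)n}.
\end{equation}
\end{bigthm}

The tree is the one used in \cite{PUZ}, \cite{D1}, \cite{D2}. Estimating its edges by comparing length and area is a classical idea in dimension one, see \cite{P}, \cite{PSk}, and the bound $d^{(k-1)n}$ for the total area is the one exploited by Briend and Duval \cite{BD1}, \cite{BD2}. Dupont controls the edges through a quantitative construction of inverse branches on thin discs, which is the origin of $\theta_k$. We only lift paths, and we choose them by Fubini's theorem.

\medskip

For the next three statements we fix $z$ and $(z_n)_n$ as in theorem \ref{A}, and a Gibbs measure $m:=\nu_\varphi$ of entropy $h>\log d^{k-1}$. We set $\om(\al):=\lim_n z_n(\al)$ wherever the limit exists. By compatibility, $f\circ\om=\om\circ s$ there.

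\begin{bigthm}\label{B}
Let $0<\rho<\frac12(h-\log d^{k-1})$. There are Borel sets $\cD_n\subset\Sigma$ with $m(\cD_n)\leq Ce^{-cn}$ such that, for $\al\notin\cD_n$, the point $\om(\al)$ is defined and
\begin{equation}\label{good}
\forall j\geq n,\quad \dist\big(z_j(\al),\om(\al)\big)\leq C_\rho\,e^{-\rho j}\quad\text{and}\quad\big\|(D_{z_j(\al)}f^j)^{-1}\big\|\leq e^{-\rho j}.
\end{equation}
The measure $\nu:=\om_*m$ satisfies {\bf(a)} and {\bf(e)}, and $\supp\nu\subset\cJ$.
\end{bigthm}

The mechanism, used again for theorem \ref{C}, is that a set of at most $e^{bn}$ words of length $n$ has exponentially small $m$-measure when $b<h$. Item {\bf(e)} then follows from the Philipp--Stout theorem, as in \cite{PUZ}, \cite{D1}, \cite{D2}. For the support, \cite{D2} appeals to an entropy bound outside $\cJ$ due to de Th\'elin \cite{dT1} and Dinh \cite{Di}. Bazarbaev, Bianchi and Rakhimov \cite{BBR} have reproved that bound by combining Gromov's volume estimate with the speed of convergence in (\ref{equi}). Here a count of words suffices, together with (\ref{equi}) itself.

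\begin{bigthm}\label{C}
The function $\log\Jac f$ belongs to $L^1(\nu)$, proper algebraic sets have zero $\nu$-measure, and $h_\nu(f)=h$.
\end{bigthm}

Here $\Jac f$ is the real Jacobian. In \cite{D2} the entropy is computed first, through the Abramov--Rohlin formula and a study of the fibres of $\om$, and the other two assertions are deduced from it. We reverse the order. The integrability is a matter of semicontinuity, and it implies that $\om(\al)$ and $s(\al)$ almost surely determine $\al$. B\'ezout's theorem and a standard inequality for conditional entropy (see \cite{Ro}) then give the rest.

\begin{bigthm}\label{D}
The smallest Lyapunov exponent of $\nu$ is at least $\frac12(h-\log d^{k-1})$.
\end{bigthm}

This bound is known for all ergodic measures of entropy larger than $\log d^{k-1}$: it is due to de Th\'elin \cite{dT2} when $\log\Jac f$ is integrable, and to Dupont \cite{D2} in general. Their proofs use Pesin charts, graph transforms and volumes of approximate stable manifolds. We neither use nor reprove that general result. For the measure $\nu$, the required expansion is already visible at the vertices of the tree, by (\ref{good}). It passes to the limit points by a perturbation lemma for products of matrices, an easy finite-time variant of a theorem of Ruelle \cite{Ru}.

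\medskip

Theorems \ref{A} to \ref{D} together give the main theorem. Section \ref{gibbs} collects what we need about Gibbs measures, and the four theorems are proved in sections \ref{secA} to \ref{secD}.

\section{Gibbs measures on $(\Sigma,s)$}\label{gibbs}

We write $[a]$ for the cylinder of a word $a$, $[W]$ for the union of the cylinders of a set $W$ of words, and $S_n\chi:=\sum_{j<n}\chi\circ s^j$. The Gibbs measure $m$ of a H\"older potential $\varphi$ is $s$-invariant, has entropy $h=P(\varphi)-\int\varphi\,dm$, and enjoys the following classical properties (see \cite[chapter 1]{Bo} and \cite[chapters 2--4]{PP}).
\begin{enumerate}
\item[(G1)] $C^{-1}\leq m[\al_0,\dots,\al_{n-1}]\,e^{nP(\varphi)-S_n\varphi(\al)}\leq C$ for all $\al\in\Sigma$ and $n\geq1$.
\item[(G2)] For $a\in\cA^r$, $n\geq r$ and every Borel set $F\subset\Sigma$,
\[ \big|m([a]\cap s^{-n}F)-m[a]\,m(F)\big|\leq Ce^{-c(n-r)}\,m[a]\,m(F). \]
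In particular $m$ is mixing.
\item[(G3)] $P((1+t)\varphi)=P(\varphi)+t\int\varphi\,dm+o(t)$ as $t\to0$.
\end{enumerate}
By (G1), $m[ai]\geq c\,m[a]$ for every word $a$ and letter $i$. Hence $m[ai]\leq(1-c)\,m[a]$, which confirms that $h>0$.

\begin{lem}\label{few}
Given $b<h$ and $K>0$, there are $C,c>0$ such that $m[W]\leq Ce^{-cn}$ for every $n$ and every $W\subset\cA^n$ with $\Card W\leq Ke^{bn}$.
\end{lem}

\begin{proof}
By (G3), $p(t):=P((1+t)\varphi)-(1+t)P(\varphi)=-th+o(t)$, so we may fix $t>0$ with $tb+p(t)<0$. Property (G1) for $\varphi$ and for $(1+t)\varphi$ gives $\sum_{a\in\cA^n}m[a]^{1+t}\leq Ce^{np(t)}$. H\"older's inequality now yields
\[ m[W]^{1+t}\leq(\Card W)^t\sum_{a\in W}m[a]^{1+t}\leq CK^te^{n(tb+p(t))}.\qedhere \]
\end{proof}

A centered observable $\chi$ satisfies the \emph{ASIP} if $\sigma^2:=\lim_n\frac1n\|S_n\chi\|_2^2$ exists and if some probability space carries a standard Brownian motion $B$ and a process $(S'_n)_n$ with the law of $(S_n\chi)_n$, such that $S'_n=\sigma B(n)+o(n^{1/2-c})$ almost surely. We use the following special case of \cite[theorem 7.1]{PS}.

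\begin{thm}[Philipp--Stout]\label{ps}
Let $(\xi_j)_{j\geq0}$ be a stationary process, strongly mixing at an exponential rate, and let $\chi$ be a bounded centered function of $(\xi_j)_{j\geq0}$. Suppose that $\|\chi-\E(\chi\,|\,\xi_0,\dots,\xi_{n-1})\|_4\leq Ce^{-cn}$ and that $\|S_n\chi\|_2^2=\sigma^2n+O(1)$ with $\sigma>0$. Then $\chi$ satisfies the ASIP.
\end{thm}

\begin{prop}\label{stoch}
Let $\chi$ be bounded and centered on $(\Sigma,m)$. Suppose that $\|\chi-\chi_n\|_4\leq Ce^{-cn}$ for some functions $\chi_n$ of the first $n$ letters. Then $|\int\chi\cdot\chi'\circ s^n\,dm|\leq Ce^{-cn}|\chi'|_\infty$ for every bounded Borel function $\chi'$, and $\chi$ satisfies the ASIP.
\end{prop}

\begin{proof}
At the cost of doubling the error, we can take for $\chi_n$ the conditional expectation of $\chi$ given the first $n$ letters. It is centered and bounded by $|\chi|_\infty$. By (G2),
\[ \Big|\int\chi\cdot\chi'\circ s^n\,dm\Big|\leq\big(\|\chi-\chi_r\|_1+Ce^{-c(n-r)}|\chi|_\infty\big)\,|\chi'|_\infty , \]
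and $r=\lfloor n/2\rfloor$ gives the first assertion. With $\chi'=\chi$ it implies $\|S_n\chi\|_2^2=\sigma^2n+O(1)$ for some $\sigma\geq0$. If $\sigma>0$, theorem \ref{ps} applies to $\xi_j(\al)=\al_j$, thanks to (G2). If $\sigma=0$, Chebyshev's inequality and the Borel--Cantelli lemma give $S_n\chi=O(n^{2/5})$ almost surely along the integers $n=\lfloor j^{3/2}\rfloor$. Their gaps are $O(n^{1/3})$ and $\chi$ is bounded, so this holds for all $n$.
\end{proof}

\section{Proof of theorem A}\label{secA}

Let $\cC$ be the critical set of $f$ and $\cV:=\bigcup_{n\geq1}f^n(\cC)$, a countable union of hypersurfaces. For $x\notin\cV$ we define
\[ G_n(x):=\sum_{f^n(y)=x}\big\|(D_yf^n)^{-1}\big\|^2,\qquad G(x):=\sum_{n\geq1}\frac{G_n(x)}{n^2d^{(k-1)n}}, \]
and we put $G:=+\infty$ on $\cV$.

\begin{lem}\label{L1}
The function $G$ is integrable on $\Pk$.
\end{lem}

\begin{proof}
Let $\eta$ be the Fubini--Study form, normalized by $\int\eta^k=1$. If $\sigma_1\geq\dots\geq\sigma_k>0$ are the singular values of $Df^n$ at a point, then at that point
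\[ \|(Df^n)^{-1}\|^2\,(f^n)^*\eta^k=\sigma_1^2\cdots\sigma_{k-1}^2\;\eta^k\leq k\,(f^n)^*\eta^{k-1}\wedge\eta . \]
The form $(f^n)^*\eta$ is cohomologous to $d^n\eta$. A change of variables therefore gives $\int G_n\,\eta^k\leq k\,d^{(k-1)n}$.
\end{proof}

Fix an affine chart $\C^k\subset\Pk$. We call a pair $(x,p)\in\C^k\times\C^k$ \emph{admissible} if the real segment $[x,p]$ avoids $\cV$ and $\int_0^1G((1-t)x+tp)\,dt<\infty$.

\begin{lem}\label{pairs}
Almost every pair is admissible.
\end{lem}

\begin{proof}
For $x\notin\cV$, the points $p$ such that $[x,p]$ meets $\cV$ lie in the real cone over $\cV\cap\C^k$ with vertex $x$. This cone has Hausdorff dimension at most $2k-1$, hence zero volume. Next, for a ball $B\subset\C^k$ and $t\in[0,1]$,
\[ \int_B\int_BG((1-t)x+tp)\,dx\,dp\leq4^k\vol(B)\int_BG<\infty , \]
as one sees by integrating first in a variable whose coefficient is at least $1/2$. It remains to integrate in $t$.
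\end{proof}

By Fubini's theorem we can fix $p$ such that $(x,p)$ is admissible for almost every $x$. Let $\cN$ be the union of $\cE$, the hyperplane at infinity, the set $\{G=\infty\}$ and the set of $x$ for which $(x,p)$ is not admissible. Then $\cF:=\cN\cup f(\cN)$ has zero volume.

Let $z\notin\cF$ and write $f^{-1}(z)=\{x_i,\ i\in\cA\}$. Neither $z$ nor any $x_i$ is in $\cN$. The broken line $[z,p]\cup[p,x_i]$ is thus a path $\gamma_i:[0,1]\to\Pk\setminus\cV$ from $z$ to $x_i$, of bounded speed, with $\int_0^1G(\gamma_i(t))\,dt<\infty$.

Set $z_0:=z$. Given $z_n(\al)\in f^{-n}(z)$, lift $\gamma_{\al_n}$ by $f^n$ starting from $z_n(\al)$, and let $z_{n+1}(\al)$ be the endpoint of the lift. This makes sense because the path avoids the critical values of $f^n$. Lifting $\gamma_i$ gives a bijection $f^{-n}(z)\to f^{-n}(x_i)$, and the sets $f^{-n}(x_i)$ partition $f^{-(n+1)}(z)$. By induction, $z_n:\cA^n\to f^{-n}(z)$ is a bijection. The image under $f$ of a lift by $f^n$ is a lift by $f^{n-1}$, so a second induction gives $f\circ z_{n+1}=z_n\circ s$.

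For each $t$, the $d^{kn}$ lifts of $\gamma_i$ pass at time $t$ through the points of $f^{-n}(\gamma_i(t))$, one through each. By the Cauchy--Schwarz inequality, the sum of the squares of their lengths is at most $\int_0^1G_n(\gamma_i(t))\,|\gamma_i'(t)|^2\,dt$. The left side of (\ref{energy}) is therefore bounded by
\[ \sum_{i\in\cA}\int_0^1G_n(\gamma_i(t))\,|\gamma_i'(t)|^2\,dt+d^k\,G_n(z). \]
Since $G_n\leq n^2d^{(k-1)n}G$, theorem \ref{A} follows.\qed

\section{Proof of theorem B}\label{secB}

\subsection{Convergence}

Choose $b$ with $\log d^{k-1}+2\rho<b<h$. Let $\cB_n$ be the set of words $a\in\cA^{n+1}$ for which $\dist(z_n(a),z_{n+1}(a))$ or $\|(D_{z_n(a)}f^n)^{-1}\|$ exceeds $e^{-\rho n}$. By (\ref{energy}),
\begin{equation}\label{count}
\Card\cB_n\leq Cn^2d^{(k-1)n}e^{2\rho n}\leq Ce^{bn}.
\end{equation}
Put $\cD_n:=\bigcup_{j\geq n}[\cB_j]$. Lemma \ref{few} gives $m(\cD_n)\leq Ce^{-cn}$. Outside $\cD_n$ the sequence $(z_j)_j$ is Cauchy and (\ref{good}) holds with $C_\rho:=(1-e^{-\rho})^{-1}$.

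Thus $z_n\to\om$ almost everywhere, and $\nu_n\to\nu=\om_*m$ by dominated convergence. As a factor of $m$, the measure $\nu$ is invariant and mixing. This is {\bf(a)}.

Let $\psi:\Pk\to\R$ be $\nu$-centered and H\"older of exponent $\kappa$. Splitting $\Sigma$ into $\cD_n$ and its complement, we get
\[ \|\psi\circ\om-\psi\circ z_n\|_4\leq Ce^{-\kappa\rho n}+2|\psi|_\infty\,m(\cD_n)^{1/4}. \]
Proposition \ref{stoch} applies to $\chi=\psi\circ\om$. Since $\chi\circ s^j=\psi\circ f^j\circ\om$, this proves {\bf(e)}.

\subsection{The support}

Let $m_0$ be the uniform Bernoulli measure on $\Sigma$. From (\ref{count}) and $b<h\leq\log d^k$ we obtain
\[ m_0(\cD_n)\leq Ce^{bn}d^{-kn}\longrightarrow0 . \]
So $z_n\to\om$ also holds $m_0$-almost everywhere, and $\om_*m_0=\mu$ by (\ref{equi}). In particular $\om(\al)\in\cJ$ for $m_0$-almost every $\al$. Consider
\[ W_n:=\{a\in\cA^n,\ \dist(z_n(a),\cJ)>C_\rho\,e^{-\rho n}\}. \]
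By (\ref{good}), $[W_n]$ is contained in $\cD_n$ up to an $m_0$-null set. Hence
\[ \Card W_n=d^{kn}\,m_0[W_n]\leq Ce^{bn}, \]
and $m[W_n]\to0$ by lemma \ref{few}. Thus $\dist(z_n,\cJ)\to0$ in $m$-measure, which means that $\om\in\cJ$ holds $m$-almost everywhere.\qed

\section{Proof of theorem C}\label{secC}

\subsection{The Jacobian}

For $y\in f^{-n}(z)$, estimate (\ref{energy}) gives $\Jac f^n(y)\geq\|(D_yf^n)^{-1}\|^{-2k}\geq e^{-Cn}$. Since $f_*\nu_{j+1}=\nu_j$, the chain rule yields
\[ \sum_{j=1}^n\int\log\Jac f\,d\nu_j=\int\log\Jac f^n\,d\nu_n\geq-Cn . \]
The function $\log\Jac f$ is upper semicontinuous and bounded above, so
\[ \int\log\Jac f\,d\nu\ \geq\ \limsup_j\int\log\Jac f\,d\nu_j\ \geq\ -C . \]
This proves that $\log\Jac f\in L^1(\nu)$, and in particular that $\nu(\cC)=0$.

Let $\Sigma'$ be the Borel set of those $\al$ for which $\om(\al)$ is defined and has a forward orbit avoiding $\cC$. By invariance of $\nu$ we have $m(\Sigma')=1$.

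\begin{lem}\label{inj}
Let $\al,\al'\in\Sigma'$ and $n\geq1$. If $s^n\al=s^n\al'$ and $\om(\al)=\om(\al')$, then $\al=\al'$.
\end{lem}

\begin{proof}
The points $z_N(\al)$ and $z_N(\al')$ have the same image $z_{N-n}(s^n\al)$ under $f^n$. As $N\to\infty$ both tend to $\om(\al)$, near which $f^n$ is injective. They therefore coincide for large $N$, and $z_N$ is injective on $\cA^N$.
\end{proof}

\subsection{Algebraic sets}

It is enough to treat a hypersurface $X$. For every $x\in\Pk$,
\begin{equation}\label{bezout}
\Card\big(X\cap f^{-n}(x)\big)\leq\deg X\cdot d^{(k-1)n}.
\end{equation}
Indeed, take a line $L$ through $x$ which is not contained in the hypersurface $f^n(X)$. The set $X\cap f^{-n}(L)$ is finite, and it is defined by the equation of $X$ and $k-1$ equations of degree $d^n$. So (\ref{bezout}) follows from B\'ezout's theorem.

For $\beta\in\Sigma$, let $W_n(\beta)$ be the set of words $a\in\cA^n$ such that $a\beta\in\Sigma'$ and $\om(a\beta)\in X$. If it is not empty, lemma \ref{inj} shows that $a\mapsto\om(a\beta)$ injects it into $X\cap f^{-n}(\om(\beta))$. By (\ref{bezout}) and lemma \ref{few} with $b=\log d^{k-1}$, we have $m[W_n(\beta)]\leq Ce^{-cn}$ uniformly in $\beta$. Using (G2) with $r=n$, we conclude that
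\[ \nu(X)=\sum_{a\in\cA^n}m\big([a]\cap s^{-n}\{\beta,\ a\in W_n(\beta)\}\big)\leq C\int m[W_n(\beta)]\,dm(\beta)\leq Ce^{-cn} \]
for every $n$. Hence $\nu(X)=0$.

\subsection{The entropy}

We have $h_\nu(f)\leq h$ because $\nu$ is a factor of $m$. For the converse, split $\Pk\setminus f(\cC)$ into countably many Borel pieces, each contained in a ball over which $f$ is a trivial covering. Number the sheets over each piece from $1$ to $d^k$, and let $Q_l$ be the union of the sheets numbered $l$. Then $f$ is injective on each $Q_l$. As $\nu(f(\cC))=0$, the sets $Q_l$ form a finite partition $Q$ of $\Pk$ modulo $\nu$.

Let $\xi:=\om^{-1}Q$, let $\zeta$ be the partition of $\Sigma$ according to the first letter, and let $\mathfrak B$ be the Borel $\sigma$-algebra of $\Sigma$. On $\Sigma'$, the sequence $s\al$ determines $f(\om(\al))$. Together with the atom of $\xi$ containing $\al$ it determines $\om(\al)$, and then $\al$ by lemma \ref{inj}. Explicitly, for $\al\in\Sigma'\cap\om^{-1}Q_l$, the letter $\al_0$ is the only $i\in\cA$ such that the concatenation $i\,s(\al)$ lies in $\Sigma'\cap\om^{-1}Q_l$. So $\zeta$ is measurable with respect to $\xi\vee s^{-1}\mathfrak B$ modulo $m$, and
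\[ h=H_m(\zeta\,|\,s^{-1}\mathfrak B)\leq H_m(\xi\,|\,s^{-1}\mathfrak B)\leq H_m\Big(\xi\,\Big|\bigvee_{j\geq1}s^{-j}\xi\Big)=h_\nu(f,Q)\leq h_\nu(f). \]
This completes the proof of theorem \ref{C}.\qed

\section{Proof of theorem D}\label{secD}

The differential of $f$ is bounded and $\log\Jac f\in L^1(\nu)$, so Oseledec's theorem \cite{O} provides finite exponents $\lambda_1\geq\dots\geq\lambda_k=:\lambda$. We first show that $\lambda$ can be read on any orbit segment which stays exponentially close to a typical one. The normalization by $\Lambda$ in the proof is a known way of expressing Lyapunov regularity, see for instance \cite{KM}.

\begin{lem}\label{perturb}
For $\nu$-almost every $x$ the following holds. Let $\epsilon>0$ and let $(y_n)_n$ be points such that $\dist(f^j(x),f^j(y_n))\leq e^{-\epsilon n}$ for all large $n$ and all $0\leq j\leq n$. Then
\[ \lim_{n\to\infty}\frac1n\log\big\|(D_{y_n}f^n)^{-1}\big\|=-\lambda . \]
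\end{lem}

\begin{proof}
Attach to each point of $\Pk$ the standard affine chart given by its first homogeneous coordinate of largest modulus. On balls of a fixed radius around the points, these charts have uniformly bounded distortion, and $f$ read in them has uniformly bounded first and second derivatives. Let $A_j$ and $A'_j$ be the matrices of $Df$ at $f^j(x)$ and at $f^j(y_n)$, both read in the charts attached to $f^j(x)$ and $f^{j+1}(x)$. For large $n$ and $j<n$ we have $\|A'_j-A_j\|\leq Ce^{-\epsilon n}$.

Put $T_j:=A_{j-1}\cdots A_0$. For almost every $x$, an orthonormal basis $(e_l)$ of $\C^k$ adapted to the Oseledec filtration satisfies
\[ \tfrac1j\log|T_je_l|\to\lambda_l,\qquad\tfrac1j\log|\det T_j|\to\lambda_1+\dots+\lambda_k . \]
Define $\Lambda$ by $\Lambda e_l=e^{\lambda_l}e_l$ and set $U_j:=T_j\Lambda^{-j}$, with $U_0$ the identity. Then $\|U_j\|\leq e^{o(j)}$ and $|\det U_j|=e^{o(j)}$. By Cramer's rule, $\|U_j^{-1}\|\leq e^{o(j)}$ as well.

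By construction $U_{j+1}^{-1}A_jU_j=\Lambda$. The matrices $M_j:=U_{j+1}^{-1}A'_jU_j$ therefore satisfy $\|M_j-\Lambda\|\leq e^{-\epsilon n+o(n)}$, uniformly in $j<n$. For large $n$ they are invertible, with $\|M_j^{-1}-\Lambda^{-1}\|\leq e^{-\epsilon n/2}$. Expanding the product and using $\|\Lambda^{-1}\|=e^{-\lambda}$, we find
\[ \big\|M_0^{-1}\cdots M_{n-1}^{-1}-\Lambda^{-n}\big\|\leq\big(e^{-\lambda}+e^{-\epsilon n/2}\big)^n-e^{-\lambda n}=o(e^{-\lambda n}). \]
Since $\|\Lambda^{-n}\|=e^{-\lambda n}$, the matrix $(A'_{n-1}\cdots A'_0)^{-1}=M_0^{-1}\cdots M_{n-1}^{-1}U_n^{-1}$ has norm $e^{-\lambda n+o(n)}$.
\end{proof}

Now fix $0<\rho<\frac12(h-\log d^{k-1})$ and $\delta>0$, and write $r_n:=\lceil\delta n\rceil$. The series $\sum_n(n+1)\,m(\cD_{r_n})$ converges by theorem \ref{B}. By the invariance of $m$ and the Borel--Cantelli lemma, almost every $\al$ satisfies
\[ s^j\al\notin\cD_{r_n}\quad\text{for all large $n$ and all }0\leq j\leq n . \]
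Choose such an $\al$ for which lemma \ref{perturb} holds at $x:=\om(\al)$, and put $y_n:=z_{n+r_n}(\al)$. For large $n$ and $0\leq j\leq n$, the first inequality in (\ref{good}) gives
\[ \dist\big(f^j(x),f^j(y_n)\big)=\dist\big(\om(s^j\al),z_{n+r_n-j}(s^j\al)\big)\leq C_\rho\,e^{-\rho\delta n}. \]
So the lemma applies to $(y_n)_n$, with $\epsilon=\rho\delta/2$. Let $R\geq1$ be a bound for $\|Df\|$. The second inequality in (\ref{good}) gives
\[ \big\|(D_{y_n}f^n)^{-1}\big\|=\big\|(D_{y_n}f^{n+r_n})^{-1}\circ D_{f^n(y_n)}f^{r_n}\big\|\leq e^{-\rho n}R^{r_n}. \]
It follows that $\lambda\geq\rho-\delta\log R$. Letting $\delta$ tend to $0$ and $\rho$ tend to $\frac12(h-\log d^{k-1})$ proves theorem \ref{D}, and with it the main theorem.\qed

\end{document}
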